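\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Isometric embeddings of Schatten classes]{Isometric Embeddings of $S_q^m$ into $S_p^n$: Existence and Optimal Dimension}
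\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p\neq q\leq\infty$ and $2\leq m,n\leq\infty$. For $q\neq2$, we prove that the Schatten class $S_q^m$ embeds isometrically into $S_p^n$ if and only if $p<q<2$ and $m<n=\infty$. In particular, for $0<p<q<2$ every finite-dimensional $S_q^m$ is isometric to a subspace of $S_p$, although it is not isometric to a subspace of any finite-dimensional $S_p^n$. For $q=2$ and $p$ not an even integer, $p=\infty$ included, we prove that an embedding exists if and only if $n\geq m^2$. This settles the question raised in this case by Chattopadhyay, Hong, Pal, Pradhan and Ray. The embeddings come from a Poisson decomposition of the $S_q^m$-norm and a procedure which turns smooth approximate embeddings into exact ones. The dimension bound comes from perturbation theory and elementary algebraic geometry.
\end{abstract}
\maketitle

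\section{Introduction and main results}

Whether one $L_p$-type space contains an exact copy of another depends strongly on the underlying measure space. For $0<p<q\leq 2$, stable random variables embed $L_q$ isometrically into $L_p([0,1])$ \cite{BDK}. For finitely many atoms the situation is rigid. Lyubich and Vaserstein \cite{LV} and Lyubich and Shatalova \cite{LS} showed that, for complex scalars, $m\geq 2$ and $1\leq p\neq q\leq\infty$, an isometry from $\ell_q^m$ into $\ell_p^n$ can exist only if $q=2$ and $p$ is an even integer. The subspaces of $L_p$ which fit isometrically into $\ell_p$ were described in \cite{DJP}.

Both phenomena have non-commutative versions. Junge \cite{Ju} constructed non-commutative stable processes, which embed $S_q$ isometrically into the $L_p$-space of a non-atomic von Neumann algebra when $p<q<2$. On the rigid side, following work of Ray \cite{Ra}, Chattopadhyay, Hong, Pal, Pradhan and Ray \cite[Theorem 1.1]{CHPPR} proved that for finite $n$ and $p\ne q$ an isometry from $S_q^m$ into $S_p^n$ forces $q=2$, provided that
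\[
(q,p)\in\big((1,\infty]\times(1,\infty)\big)\cup\big(((1,\infty)\setminus\{3\})\times\{1,\infty\}\big).
\]
Exponents below $1$ were considered in \cite{CHPR}. Recently Xu, Zhang and Liu \cite{XZL} obtained the same conclusion for all $0<p<\infty$ and $0<q\leq\infty$.

Two problems remained. The first concerns the infinite-dimensional target $S_p$. Embeddings of $S_q^m$ into $S_p$ have been excluded in large regions, including $1<q<\infty$, $q\neq 2$, $p\geq2$ \cite{CHPPR}, $p\leq 2<q$ \cite{XZL} and $q<p\leq 2$ \cite{CHPR,CPS}. They have also been excluded for $m=\infty$, $q\neq2$ and $p,q\geq1$; see the survey \cite{CPS}. None of these results applies when $m$ is finite and $p<q<2$. The second problem is the case $q=2$, which was left open in \cite{CHPPR} for $1<p<\infty$ not an even integer. Listing the entries of a matrix in a single row embeds $S_2^m$ into $S_p^{m^2}$ for every $p$ (see \cite{CPS}), so the issue is whether a smaller $n$ can work. This is not decided in \cite{XZL}.

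We solve both problems. All spaces are complex, all embeddings are complex-linear, and $S_p^\infty$ stands for $S_p$.

\begin{thm}\label{main}
Let $0<p,q\leq\infty$ with $p\neq q$, and let $2\leq m,n\leq\infty$.
\begin{enumerate}[(i)]
\item If $q\neq2$, then $S_q^m$ embeds isometrically into $S_p^n$ if and only if
\[p<q<2\quad\text{and}\quad m<n=\infty.\]
\item If $q=2$ and $p$ is not an even integer (the value $p=\infty$ is allowed), then $S_2^m$ embeds isometrically into $S_p^n$ if and only if $n\geq m^2$.
\end{enumerate}
\end{thm}

The main new assertions are the existence of the embeddings in (i) and the lower bound in (ii). The former shows that the conclusion ``$q=2$'' of \cite{CHPPR,XZL} fails for the target $S_p$, and identifies exactly where it fails. The latter is a purely isometric phenomenon: for $1\leq p\leq2$, the space $S_p^n$ has almost Euclidean subspaces of dimension proportional to $n^2$ \cite{FLM}, while by Theorem \ref{hilbert} its exactly Euclidean subspaces have dimension at most $n$ unless $p=2$. Most of the non-existence statements in (i) are known, as described above. We include short proofs which cover all parameters.

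Theorem \ref{main} leaves out only the least value of $n$ when $q=2$ and $p\in\{4,6,8,\dots\}$. For each $m$ we show that it is again $m^2$ for all but finitely many such $p$ (Corollary \ref{even}). We have not been able to remove these finitely many exceptions.

The proofs of the new assertions have three ingredients.
\begin{itemize}
\item[(i)] \textit{From approximate to exact embeddings.} Let $p<2$. Suppose that a smooth function $f$ on $\C^d\setminus\{0\}$ is a limit of functions $\|Tx\|_p^p$, with $T$ linear and matrix valued. We show that $f(x)+\varepsilon|x|^p$ is then \emph{equal} to $\|Tx\|_p^p$ for a linear map $T$ into $S_p$. This uses two classical ideas. Small smooth perturbations of the Euclidean norm embed into $L_p$ (see \cite{Ko}), and a set which is closed under convex series has the same interior as its closure (see \cite{Ja}). A commutative precedent is the expansion of positive continuous functions into series of Poisson kernels \cite{HL}.
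\item[(ii)] \textit{A Poisson decomposition.} The $S_q^m$-norm is not smooth. In the spirit of \cite{Ju}, we represent its $p$-th power by a LePage series \cite{LWZ} of tensor copies of a matrix. We then split the representation according to the largest point of the Poisson process. Every piece is smooth, and the first piece is almost Euclidean, which provides the term $\varepsilon|x|^p$.
\item[(iii)] \textit{Kernels and ranges.} For finite $p\notin2\Nat$, the Kato--Rellich theorem, brought to this subject in \cite{CHPPR}, shows that in a Euclidean subspace of $S_p^n$ every element maps the kernel of each nonzero element into the range of the latter. A lemma of Hopf then bounds the dimension. For $p=\infty$ we complexify the isometry condition and count dimensions on a quadric.
\end{itemize}

Section \ref{prel} contains the preliminaries. Section \ref{endpoint} treats $p=\infty$, and Section \ref{isofinite} treats finite $p$ and finite $n$. In Section \ref{isoinfinite} we study the target $S_p$, construct the embeddings and finish the proof of Theorem \ref{main}.

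\section{Preliminaries}\label{prel}

We write $s_1(X)\geq s_2(X)\geq\cdots$ for the singular values of a compact operator $X$, and $\|X\|_p$ for their $\ell_p$-(quasi-)norm. The space $S_\infty$ consists of the compact operators on $\ell_2$. The algebra of $n\times n$ matrices is $M_n$, and rectangular matrices are made square by adding zeros. The Euclidean norm on $\C^d$ is denoted by $|x|$.

For $0<p\leq 1$ the function $\|\cdot\|_p^p$ is subadditive \cite{Mc}. We also use the inequalities of McCarthy \cite[Theorem 2.7]{Mc} and of Ball, Carlen and Lieb \cite[Theorem 1]{BCL}:
\begin{align}
\|A+B\|_p^p+\|A-B\|_p^p&\leq2\big(\|A\|_p^p+\|B\|_p^p\big), &&0<p\leq2,\label{mccarthy}\\
\Big(\frac{\|A+B\|_p^p+\|A-B\|_p^p}{2}\Big)^{2/p}&\leq\|A\|_p^2+(p-1)\|B\|_p^2, &&2\leq p<\infty.\label{bcl}
\end{align}

\begin{dfn}
Operators $A,B\in S_p^n$ form a \emph{$q$-pair} if $\|zA+wB\|_p=\|(z,w)\|_q$ for all $z,w\in\C$.
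\end{dfn}

An isometry from $S_q^m$ into $S_p^n$ sends two diagonal matrix units to a $q$-pair. If $(A,B)$ is a $q$-pair, then so is $(A^*,B^*)$.

\subsection{Subharmonicity of singular values}
For a compact operator $X$ and $\lambda>0$, put
\[
L_\lambda(X)=\sum_j\log^+\frac{s_j(X)}{\lambda}=\max_{k\geq0}\,\log\big(\lambda^{-k}\|\wedge^kX\|_\infty\big).
\]
The logarithm of the norm of an operator-valued polynomial is subharmonic. For compact $A,B$ and $X=A+zB$ with $z$ in a bounded set, only finitely many $k$ matter in the maximum. Hence $z\mapsto L_\lambda(A+zB)$ is continuous and subharmonic. Integration by parts gives, for $0<p<\infty$ and $\lambda_0>0$,
\begin{align}
\|X\|_p^p&=p^2\int_0^\infty L_\lambda(X)\lambda^{p-1}\,d\lambda,\label{layer}\\
\sum_j\big(s_j(X)^p-\lambda_0^p\big)_+&=p\lambda_0^pL_{\lambda_0}(X)+p^2\int_{\lambda_0}^\infty L_\lambda(X)\lambda^{p-1}\,d\lambda.\label{layer2}
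\end{align}
Circular means were used for our problem in \cite{CHPPR}, through complex convexity \cite{DGT}, and systematically in \cite{XZL}. For $p\leq2$ the next lemma follows from \cite{XZL}.

\begin{lma}\label{disjoint}
Let $0<p<\infty$ and $A,B\in S_p$. Suppose that
\[\frac1{2\pi}\int_0^{2\pi}\|A+re^{i\theta}B\|_p^p\,d\theta=\|A\|_p^p+o(r^2)\quad\text{as }r\to0^+.\]
Then $BA^*=B^*A=0$. Consequently $\|A+B\|_p^p=\|A\|_p^p+\|B\|_p^p$.
\end{lma}

\begin{proof}
Let $0<r\leq1$ and $M=\|A\|_\infty+\|B\|_\infty$. Let $D_s(r)$ and $\Delta_r(\lambda)$ be the circular means of $\|A+re^{i\theta}B\|_s^s-\|A\|_s^s$ and of $L_\lambda(A+re^{i\theta}B)-L_\lambda(A)$, respectively. Then $\Delta_r\geq0$, and $\Delta_r(\lambda)=0$ for $\lambda\geq M$. With $s=p+2$, formula \eqref{layer} gives
\[
D_s(r)=s^2\int_0^M\Delta_r(\lambda)\lambda^{p+1}\,d\lambda\leq\frac{s^2M^2}{p^2}D_p(r)=o(r^2).
\]
Let $(e_j)$ be an orthonormal basis of eigenvectors of $A^*A$. Since $s\geq2$, we have $\|X\|_s^s\geq\sum_j\|Xe_j\|^s$ for every $X$, with equality for $X=A$. By Jensen's inequality,
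\[
D_s(r)\geq\sum_j\Big[\big(\|Ae_j\|^2+r^2\|Be_j\|^2\big)^{s/2}-\|Ae_j\|^s\Big]\geq\frac s2r^2\sum_j\|Ae_j\|^p\|Be_j\|^2.
\]
Thus $Be_j=0$ whenever $Ae_j\neq0$, that is, $BA^*=0$. The same argument for the adjoints gives $B^*A=0$.
\end{proof}

\subsection{The Kato--Rellich theorem}

\begin{thm}[{\cite[Chapters II and VII]{Ka}}]\label{kato}
Let $H,K$ be bounded self-adjoint operators, and let $\lambda_0$ be an isolated eigenvalue of $H$ of finite multiplicity $l$. For small real $t$, the spectrum of $H+tK$ near $\lambda_0$ consists of $l$ eigenvalues, counted with multiplicity. These eigenvalues, and a corresponding orthonormal system of eigenvectors, can be chosen real-analytic in $t$.
\end{thm}

As in \cite{CHPPR}, we apply this to the self-adjoint operators $\widetilde X=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$, whose nonzero eigenvalues are the nonzero numbers among $\pm s_j(X)$.

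\begin{lma}\label{expansion}
Let $0<p<\infty$, $A,B\in M_n$ and $r=\rank A\geq1$. Put $\Phi(z)=\sum_{j\leq r}s_j(A+zB)^p$.
\begin{enumerate}[(i)]
\item The function $\Phi$ is real-analytic and subharmonic near $0\in\C$.
\item For small real $t$,
\[\|A+tB\|_p^p=\Phi(t)+\sum_{i\in I}|t|^{k_ip}\mu_i(t),\]
where $I$ is finite, $k_i\geq1$ are integers, and the $\mu_i$ are real-analytic with $\mu_i(0)>0$.
\item If no $k_i$ equals $1$, then $B(\ker A)\subseteq\ran A$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) Near $0$ we have $\Phi(z)=\Tr f\big((A+zB)^*(A+zB)\big)$, where $f(\zeta)=\zeta^{p/2}$ near the nonzero eigenvalues of $A^*A$ and $f=0$ near $0$. So $\Phi$ is real-analytic by the holomorphic functional calculus. If $0<\lambda_0<s_r(A)$, then near $0$ the function $\Phi(z)-r\lambda_0^p$ equals the left side of \eqref{layer2} for $X=A+zB$. Hence it is subharmonic.

(ii) Let $\lambda_i(t)$ be the analytic eigenvalues of $\widetilde A+t\widetilde B$, so that $\|A+tB\|_p^p=\frac12\sum_i|\lambda_i(t)|^p$. Those with $\lambda_i(0)\neq0$ contribute $\Phi(t)$. Each of the others vanishes identically, or vanishes at $0$ to a finite order $k_i\geq1$.

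(iii) Let $u_i(t)$ be the analytic eigenvectors. Differentiating the eigenvalue equation gives $\la\widetilde Bu_i(0),u_j(0)\ra=\lambda_i'(0)\delta_{ij}$ whenever $\lambda_i(0)=\lambda_j(0)=0$. If no $k_i$ equals $1$, the compression of $\widetilde B$ to $\ker\widetilde A=\ker A^*\oplus\ker A$ is therefore zero. Thus $B(\ker A)\perp\ker A^*$.
\end{proof}

\subsection{Bilinear maps without zero divisors}
The following fact is known as Hopf's lemma.

\begin{lma}\label{hopf}
Let $E,F,G$ be finite-dimensional complex vector spaces with $E,F\neq\{0\}$. If $b:E\times F\to G$ is bilinear and $b(e,f)\neq0$ for all $e\neq0$ and $f\neq0$, then $\dim G\geq\dim E+\dim F-1$.
\end{lma}

\begin{proof}
The projectivized kernel of $E\otimes F\to G$ has codimension at most $\dim G$. It misses the Segre variety, which is projective of dimension $\dim E+\dim F-2$. So $\dim G>\dim E+\dim F-2$.
\end{proof}

\section{Embeddability of $S_q^m$ into $S_\infty^n$}\label{endpoint}

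We first determine the possible exponents. The case $q=1$ below is due to Ray \cite{Ra}, and the argument for $q>2$ is that of \cite{CHPPR}.

\begin{thm}\label{inftyexp}
Let $0<q<\infty$. If $S_\infty$ contains a $q$-pair $(A,B)$, then $q=2$.
\end{thm}

\begin{proof}
The triangle inequality gives $2^{1/q}\leq2$, so $q\geq1$.

\smallskip\noindent\textbf{Case-I:} $q=1$. Let $|z|=1$. By compactness there is a unit vector $u$ with $\|Au+zBu\|=2$. Then $Au=zBu$ and $\|Au\|=1$, so $u=A^*Au=zA^*Bu$. Every unimodular number is thus an eigenvalue of the compact operator $A^*B$, which is impossible.

\smallskip\noindent\textbf{Case-II:} $1<q<2$. Let $\lambda_i(t)$ be the analytic eigenvalues of $\widetilde A+t\widetilde B$ with $\lambda_i(0)=1$. For small real $t$ we have $\max_i\lambda_i(t)=(1+|t|^q)^{1/q}=1+o(|t|)$. Using both signs of $t$, we get $\lambda_i'(0)=0$ for all $i$. Then $(1+|t|^q)^{1/q}=1+O(t^2)$, which is false.

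\smallskip\noindent\textbf{Case-III:} $q>2$. For a unit vector $u$ in $E=\ker(I-A^*A)$, the parallelogram law gives $1+t^2\|Bu\|^2\leq(1+|t|^q)^{2/q}$, so $Bu=0$. In the same way $B^*$ vanishes on $\ker(I-AA^*)=AE$. Hence $A+tB$ maps $E$ isometrically onto $AE$, and maps $E^\perp$ into $(AE)^\perp$. Since $\|A|_{E^\perp}\|_\infty<1$, we get $\|A+tB\|_\infty=1$ for small $t$, a contradiction.
\end{proof}

\begin{thm}\label{inftyhilbert}
Let $d,n\in\Nat$. If $\ell_2^d$ embeds isometrically into $S_\infty^n$, then $d\leq n$.
\end{thm}

\begin{proof}
We may assume $d\geq2$. Let $T$ be the embedding. Put $S(y)=T(\bar y)^*$, which is linear in $y$, and put $x\cdot y=\sum_ix_iy_i$.

\smallskip\noindent\textbf{Step 1: complexification.} The polynomial $\det\big((x\cdot y)I-S(y)T(x)\big)$ vanishes when $y=\bar x$, because $|x|^2$ is the largest eigenvalue of $T(x)^*T(x)$. Hence it vanishes identically on $\C^d\times\C^d$.

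Let $r\geq1$ be the largest rank of a matrix $T(x)$. It is also the largest rank of a matrix $S(y)$. Write
\[
\det\big(\lambda I-S(y)T(x)\big)=\lambda^{n-r}\big(\lambda^r+\dots+(-1)^re(x,y)\big).
\]
The polynomial $e$ is not zero, since $e(x,\bar x)>0$ when $\rank T(x)=r$. Substituting $\lambda=x\cdot y$, we see that $x\cdot y$ divides $e$. Write $e=(x\cdot y)^\mu e_0$, where $\mu\geq1$ and $x\cdot y$ does not divide $e_0$.

\smallskip\noindent\textbf{Step 2: localization.} The quadric $\cD=\{(x,y):x\cdot y=0\}$ is irreducible and projects onto both factors. So it contains a point at which $e_0\neq0$ and $\rank T(x)=\rank S(y)=r$. These conditions persist on an open product neighborhood $\mathcal X\times\mathcal Y$ of that point. There the kernels and ranges of $T(x)$ and $S(y)$ form holomorphic vector bundles. Moreover $e(x,y)$ is the determinant of the composition
\[\ran S(y)\xrightarrow{\ T(x)\ }\ran T(x)\xrightarrow{\ S(y)\ }\ran S(y)\]
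of maps between $r$-dimensional spaces. Therefore, for $(x,y)\in\mathcal X\times\mathcal Y$,
\begin{equation}\label{alternative}
x\cdot y=0\iff\ran T(x)\cap\ker S(y)\neq\{0\}\ \text{ or }\ \ran S(y)\cap\ker T(x)\neq\{0\}.
\end{equation}
The set $\cD\cap(\mathcal X\times\mathcal Y)$ is a complex manifold of dimension $2d-1$. Both conditions on the right of \eqref{alternative} are closed, so one of them holds on a nonempty open subset $\cD_0$ of this manifold. The rest of the proof is symmetric in $S$ and $T$, and we assume it is the first one. After shrinking $\cD_0$, the spaces $\ran T(x)\cap\ker S(y)$ have constant dimension on $\cD_0$, and we can choose a holomorphic map $v:\cD_0\to\C^n\setminus\{0\}$ with
\[v(x,y)\in\ran T(x)\cap\ker S(y).\]

\smallskip\noindent\textbf{Step 3: counting dimensions.} Apply the constant rank theorem to the induced map $[v]:\cD_0\to\mathbb P^{n-1}$, near a point where its differential has maximal rank. We obtain a complex submanifold $F\subseteq\cD_0$ on which $[v]$ is constant, with
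\[\dim F\geq(2d-1)-(n-1)=2d-n.\]
If $(x,y)$ and $(x',y')$ lie in $F$, then the common line $[v]$ lies in $\ran T(x)\cap\ker S(y')$. By \eqref{alternative}, $x\cdot y'=0$. Let $L$ be the linear span of the first coordinates of the points of $F$, and let $L^\circ=\{y:x\cdot y=0\text{ for all }x\in L\}$. We have shown that $F\subseteq L\times L^\circ$, a vector space of dimension $d$. Hence $2d-n\leq d$.
\end{proof}

\section{Isometric embeddability in the finite-dimensional case}\label{isofinite}

In this section $n$ is finite. The first result is contained in \cite[Theorem 1.2]{XZL}, and the proof is a short variant of the one given there. The other exponents will be excluded in Theorem \ref{obstruction}, for finite and infinite $n$ at once.

\begin{thm}\label{finiteexp}
If $0<p<q<2$, then $S_p^n$ contains no $q$-pair.
\end{thm}

\begin{proof}
Let $(A,B)$ be a $q$-pair. Apply Lemma \ref{expansion} to $(A,B)$ and $(A,iB)$, and average $\|A+zB\|_p^p$ over $z\in\{\pm t,\pm it\}$. The odd terms of the analytic functions cancel. For small $t>0$ we get
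\[
(1+t^q)^{p/q}=1+\gamma t^2+O(t^4)+\sum_{j\in J}t^{k_jp}\big(c_j+O(t^2)\big),
\]
where $J$ is finite, $c_j>0$ and $\gamma=\frac14\Delta\Phi(0)\geq0$. Since $q<2$, the set $J$ is nonempty and $\min_jk_jp=q$. So all the error terms are $O(t^{q+2})=o(t^{2q})$, and
\[
\frac pqt^q+\frac{p(p-q)}{2q^2}t^{2q}=\gamma t^2+\sum_{j\in J}c_jt^{k_jp}+o(t^{2q}).
\]
The coefficient of $t^{2q}$ is negative on the left and nonnegative on the right. This contradicts the uniqueness of expansions in real powers of $t$.
\end{proof}

We turn to $q=2$.

\begin{lma}\label{tangent}
Let $V\subseteq M_n$ be a linear subspace such that $B(\ker A)\subseteq\ran A$ for all $A,B\in V$ with $A\neq0$. Then $\dim V\leq n$.
\end{lma}

\begin{proof}
Assume $V\neq\{0\}$, and choose $u\in\C^n$ such that $W=\{Bu:B\in V\}$ is nonzero. Put $V_0=\{A\in V:Au=0\}$, so that $\dim V=\dim V_0+\dim W$. If $V_0=\{0\}$ we are done. Otherwise, consider the complex-bilinear map
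\[\{A^*:A\in V_0\}\times W\longrightarrow u^\perp,\qquad(A^*,w)\longmapsto A^*w.\]
For $0\neq A\in V_0$ the hypothesis gives $W\subseteq\ran A$, so $A^*$ is injective on $W$. Lemma \ref{hopf} now yields $\dim V_0+\dim W-1\leq n-1$.
\end{proof}

\begin{thm}\label{hilbert}
Let $0<p\leq\infty$ and $p\notin2\Nat$. Then $\ell_2^d$ embeds isometrically into $S_p^n$ if and only if $d\leq n$.
\end{thm}

\begin{proof}
If $d\leq n$, use the first row. For the converse we may assume $p<\infty$, by Theorem \ref{inftyhilbert}. Let $T$ be an embedding, and let $A=T(x)$ and $B=T(y)$ with $x\neq0$. The function $\|A+tB\|_p^p=|x+ty|^p$ is real-analytic near $t=0$. Hence so is the sum $\sum_{i\in I}|t|^{k_ip}\mu_i(t)$ of Lemma \ref{expansion}. If some $k_i$ were equal to $1$, this sum would be asymptotic to $c|t|^p$, with $c>0$, as $t\to0$ from both sides. For an analytic function this forces $p\in2\Nat$. So no $k_i$ equals $1$, and $B(\ker A)\subseteq\ran A$. Now apply Lemma \ref{tangent} to $V=T(\C^d)$.
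\end{proof}

\begin{crlre}\label{even}
For each $n$, the set of $p\in(0,\infty]$ for which $\ell_2^{n+1}$ embeds isometrically into $S_p^n$ is a finite set of even integers. Hence, for each finite $m$ and all but finitely many even $p$, the space $S_2^m$ embeds isometrically into $S_p^n$ exactly when $n\geq m^2$.
\end{crlre}

\begin{proof}
By Theorem \ref{hilbert}, the set consists of even integers. Suppose $T_j:\ell_2^{n+1}\to S_{p_j}^n$ are isometries with $p_j\to\infty$. Then $n^{-1/p_j}|x|\leq\|T_j(x)\|_\infty\leq|x|$. A subsequence converges to an isometry into $S_\infty^n$, contrary to Theorem \ref{inftyhilbert}. For the last assertion take $n=m^2-1$.
\end{proof}

\begin{rmrk}
We do not know whether Theorem \ref{hilbert} holds for every even $p\geq4$. For $p=4$ it holds up to a factor $\sqrt2$. Indeed, if $T:\ell_2^d\to S_4^n$ is an isometry, the coefficient of $z\bar z$ in the identity $\|T(x+zy)\|_4^4=|x+zy|^4$ gives
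\[\|T(y)^*T(x)\|_2^2+\|T(x)T(y)^*\|_2^2=|x|^2|y|^2+|\la x,y\ra|^2.\]
Define a linear map $\Lambda:M_d\to M_n\oplus M_n$ by $\Lambda(xy^*)=T(y)^*T(x)\oplus T(x)T(y)^*$. Polarizing in $x$ and in $y$, we get $\|\Lambda(\rho)\|_2^2=\|\rho\|_2^2+|\Tr\rho|^2$ for all $\rho\in M_d$. So $\Lambda$ is injective and $d\leq\sqrt2\,n$.
\end{rmrk}

\section{Isometric embeddability of $S_q^m$ into $S_p$}\label{isoinfinite}

\subsection{Necessary conditions}

\begin{thm}\label{obstruction}
Let $0<p<\infty$, $0<q\leq\infty$ and $q\notin\{2,p\}$.
\begin{enumerate}[(i)]
\item If $S_p$ contains a $q$-pair, then $p<q<2$.
\item If $p<q<2$, then $\ell_q$ does not embed isometrically into $S_p$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $(A,B)$ be a $q$-pair. If $2<q\leq\infty$, then $\|A+zB\|_p^p=1+o(|z|^2)$. Lemma \ref{disjoint} gives $\|(1,1)\|_q^p=2$, so $q=p$, which is excluded. Hence $q<2$. If $p\geq2$, then \eqref{bcl} gives $(1+|t|^q)^{2/q}\leq1+(p-1)t^2$, which fails for small $t\neq 0$. Hence $p<2$. Now \eqref{mccarthy} gives $2^{p/q}\leq2$, so $p<q$.

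(ii) Let $X_0,X_1,\dots$ be the images of the unit vectors under an isometry. Since $\|X_j\|_2\leq\|X_j\|_p=1$, we can choose signs so that $Y_N=N^{-1/q}\sum_{j=1}^N\pm X_j$ satisfies $\|Y_N\|_2\leq N^{1/2-1/q}\to0$. Also $\|Y_N\|_p=1$ and $\|X_0+Y_N\|_p^p=2^{p/q}$.

Let $P$ be a projection of finite rank. The operators $Y_N-(I-P)Y_N(I-P)$ have bounded rank and tend to $0$ in norm, so they tend to $0$ in $S_p$. Therefore
\[\lim_{N\to\infty}\|PX_0P+Y_N\|_p^p=\|PX_0P\|_p^p+1.\]
Since $\|X_0-PX_0P\|_p$ can be made arbitrarily small, we obtain $2^{p/q}=2$, a contradiction.
\end{proof}

\subsection{From approximate to exact embeddings}\label{exactsec}
Fix $0<p<2$ and $d\in\Nat$, and let $\Sigma$ be the unit sphere of $\C^d$. We consider continuous functions $f:\C^d\to\R$ such that $f(zx)=|z|^pf(x)$ for all $z\in\C$. They form a Banach space under the supremum norm on $\Sigma$. We use the following notation.
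\begin{itemize}
\item $\one$ is the function $|x|^p$.
\item $\cF$ is the set of functions $x\mapsto\|Tx\|_p^p$, where $T:\C^d\to M_n$ is linear and $n$ is any finite number. Its closure in the supremum norm is $\overline\cF$.
\item $\cE$ is the Banach space of those $f$ which are of class $C^k$ away from $0$, where $k=2d+2$. Its norm is the $C^k$-norm on the shell $\frac12\leq|x|\leq2$, which is equivalent to the $C^k$-norm on $\Sigma$.
\item $\cK=\overline\cF\cap\cE$.
\end{itemize}
Block diagonal sums show that $\cF$ is a convex cone. It is invariant under the unitary group $U(d)$, and the row embedding shows that $\one\in\cF$.

\begin{lma}\label{dense}
The set $\cF\cap\cE$ is dense in $\cK$ for the norm of $\cE$.
\end{lma}

\begin{proof}
Given $T:\C^d\to M_n$ and $\eta>0$, let $T_\eta x$ be the block column with entries $Tx,\eta x_1I,\dots,\eta x_dI$. Then
\[\|T_\eta x\|_p^p=\Tr\big((Tx)^*Tx+\eta^2|x|^2I\big)^{p/2}.\]
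This function is smooth away from $0$, and it tends to $\|Tx\|_p^p$ uniformly on $\Sigma$ as $\eta\to0$. So each $f\in\cK$ is the uniform limit of a sequence $f_j\in\cF\cap\cE$.

Let $\mathcal G$ be the closure of $\cF\cap\cE$ in $\cE$. It is a closed convex cone invariant under $U(d)$, and the action of $U(d)$ on $\cE$ is strongly continuous. For a smooth probability density $\varphi$ on $U(d)$, put
\[(\varphi*g)(x)=\int_{U(d)}\varphi(U)g(U^{-1}x)\,dU.\]
Then $\varphi*f_j\in\mathcal G$. For $V\in U(d)$ we have $(\varphi*g)(Ve_1)=\int\varphi(VU)g(U^{-1}e_1)\,dU$, and $V\mapsto Ve_1$ is a submersion onto $\Sigma$. Hence $g\mapsto\varphi*g$ is bounded from the supremum norm to $\cE$. It follows that $\varphi*f_j\to\varphi*f$ in $\cE$, so $\varphi*f\in\mathcal G$. Finally, $\varphi*f\to f$ in $\cE$ as $\varphi$ concentrates at the identity.
\end{proof}

The next lemma is a standard fact about the $p$-cosine transform; compare \cite{Ko}.

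\begin{lma}\label{interior}
There is $\delta>0$ such that $\one+h\in\cK$ for every $h\in\cE$ with $\|h\|_\cE\leq\delta$.
\end{lma}

\begin{proof}
Identify $\C^d$ with $\R^{2d}$, with scalar product $(x,\xi)=\operatorname{Re}\la x,\xi\ra$. Fix a real function $\chi\in C_c^\infty(\frac12,2)$ with $\int\chi(t)\,dt/t=1$, and put $\psi(x)=\chi(|x|)h(x)$. By homogeneity,
\[h(x)=\int_0^\infty\psi(tx)t^{-1-p}\,dt.\]
The function $\psi$ is real, even, compactly supported and of class $C^k$, and $\psi(0)=0$. Fourier inversion gives
\[\psi(x)=\int_{\R^{2d}}\big(\cos(x,\xi)-1\big)w(\xi)\,d\xi,\qquad|w(\xi)|\leq C\|h\|_\cE(1+|\xi|)^{-k},\]
with $w$ real and continuous. Let $c_p=\int_0^\infty(1-\cos t)t^{-1-p}\,dt$, which is finite because $0<p<2$. Since $k>2d+p$, we may use Fubini's theorem and then polar coordinates. This gives
\[
h(x)=-c_p\int_{\R^{2d}}|(x,\xi)|^pw(\xi)\,d\xi=\int_\Sigma|(x,\omega)|^pg(\omega)\,d\sigma(\omega),\qquad\|g\|_\infty\leq C'\|h\|_\cE,
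\]
where $\sigma$ is the surface measure and $C'$ does not depend on $h$.

We also have $|x|^p=c\int_\Sigma|(x,\omega)|^p\,d\sigma(\omega)$ for some $c>0$. Take $\delta=c/C'$, so that $c+g\geq0$. Replace $x$ by $e^{i\theta}x$ and average over $\theta$. We obtain
\[|x|^p+h(x)=c'\int_\Sigma|\la x,\omega\ra|^p\big(c+g(\omega)\big)\,d\sigma(\omega)\]
with $c'>0$. Each function $|\la\cdot,\omega\ra|^p$ belongs to $\cF$, so $\one+h\in\overline\cF$.
\end{proof}

\begin{ppsn}\label{exact}
Let $\varepsilon>0$ and $f_0,f_1,\ldots\in\cK$. Suppose that the series $f=\varepsilon\one+\sum_{j\geq0}f_j$ converges pointwise. Then there is a linear map $T:\C^d\to S_p$ such that $\|Tx\|_p^p=f(x)$ for all $x$.
\end{ppsn}

\begin{proof}
It is enough to write $f$ as a countable sum of elements of $\cF$, for then the direct sum of the corresponding maps is the required $T$. All terms are nonnegative, and $f=\sum_{j\geq0}(f_j+2^{-j-1}\varepsilon\one)$. So it suffices to expand $u_0+\varepsilon_0\one$, where $u_0\in\cK$ and $\varepsilon_0>0$.

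Put $\varepsilon_l=4^{-l}\varepsilon_0$, and suppose that $u_l\in\cK$ has been defined. By Lemma \ref{dense} there is $g_l\in\cF\cap\cE$ such that
\[h_l=u_l+2\varepsilon_{l+1}\one-g_l\quad\text{satisfies}\quad\|h_l\|_\cE\leq\delta\varepsilon_{l+1}.\]
By Lemma \ref{interior}, the function $u_{l+1}=\varepsilon_{l+1}\one+h_l$ belongs to $\cK$. By construction,
\[u_l+\varepsilon_l\one=g_l+\big(u_{l+1}+\varepsilon_{l+1}\one\big).\]
On $\Sigma$, the term in parentheses is at most $(2+\delta)\varepsilon_{l+1}$ in absolute value. Hence $u_0+\varepsilon_0\one=\sum_{l\geq0}g_l$.
\end{proof}

\subsection{A Poisson decomposition of the $S_q^m$-norm}
Fix $0<p<q<2$ and $m<\infty$. Put $\alpha=q/2$ and $\beta=p/2$, so that $0<\beta<\alpha<1$. We use the notation of Subsection \ref{exactsec} with $\C^d=M_m$ and $|x|=\|x\|_2$, and we write $\tr=\frac1m\Tr$. Recall that
\begin{equation}\label{power}
u^\beta=b\int_0^\infty(1-e^{-tu})t^{-1-\beta}\,dt\quad(u\geq0),\qquad b=\frac{\beta}{\Gamma(1-\beta)}.
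\end{equation}

Let $a_1>a_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity
\[d\nu(a)=(1-\alpha)a^{-1-\alpha}\,da.\]
Let $i_1,i_2,\dots$ be independent random indices, uniformly distributed on $\{1,\dots,m\}$ and independent of the process. For $x\in M_m$ define
\[Z(x)=\sum_{j\geq1}a_j\,s_{i_j}(x)^2.\]
By Campbell's formula for marked Poisson processes \cite[Chapters 3 and 5]{Ki}, for $t>0$,
\begin{equation}\label{campbell}
\Ex\,e^{-tZ(x)}=\exp\Big(-\int_0^\infty\tr\big(I-e^{-tax^*x}\big)\,d\nu(a)\Big)=\exp\big(-c\,(t\|x\|_q^2)^\alpha\big),
\end{equation}
where $c>0$ is a constant. Insert this into \eqref{power} and rescale $t$. Since $\beta<\alpha$, the integral converges, and
\begin{equation}\label{moment}
\Ex\,Z(x)^\beta=\kappa\|x\|_q^p\quad\text{for some }0<\kappa<\infty.
\end{equation}
In particular $\Ex\big(\sum_ja_j\big)^\beta=\Ex\,Z(I)^\beta<\infty$. For $R\geq0$ put
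\[G_R(x)=\Ex\big[Z(x)^\beta;\ a_1\leq R\big].\]
Then $G_0=0$, and $G_R(x)$ increases to $\kappa\|x\|_q^p$ as $R\to\infty$.

\begin{lma}\label{pieces}
If $0\leq R<R'<\infty$, then $G_{R'}-G_R\in\overline\cF$.
\end{lma}

\begin{proof}
Fix $N$. For $x\in M_m$, let $x^{(j)}=I\otimes\dots\otimes x\otimes\dots\otimes I\in M_m^{\otimes N}$, with $x$ in the $j$-th place. For fixed $a=(a_j)$, let $T_ax$ be the block column with entries $\sqrt{a_j}\,x^{(j)}$, $1\leq j\leq N$. The map $T_a$ is complex-linear, and
\[(T_ax)^*T_ax=\sum_{j\leq N}a_j(x^*x)^{(j)}.\]
The eigenvalues of this matrix are the sums $\sum_{j\leq N}a_js_{l_j}(x)^2$, with $(l_1,\dots,l_N)\in\{1,\dots,m\}^N$. Therefore
\[
F_{a,N}(x):=m^{-N}\|T_ax\|_p^p=\Ex\Big[\Big(\sum_{j\leq N}a_js_{i_j}(x)^2\Big)^\beta\ \Big|\ a\Big].
\]
The function $F_{a,N}$ lies in $\cF$ and depends continuously on $(a_1,\dots,a_N)$ in the supremum norm. That norm is at most the integrable variable $(\sum_ja_j)^\beta$. Hence $\Ex[F_{a,N};\,R<a_1\leq R']$ belongs to the closed convex cone $\overline\cF$. On $\Sigma$ it differs from $G_{R'}-G_R$ by at most $\Ex\big(\sum_{j>N}a_j\big)^\beta$. This tends to $0$ as $N\to\infty$, by dominated convergence.
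\end{proof}

\begin{lma}\label{smooth}
For every $R>0$ we have $G_R\in\cE$. Moreover, there are constants $c_R>0$ such that $G_R/c_R\to\one$ in $\cE$ as $R\to0^+$.
\end{lma}

\begin{proof}
For $s\geq0$ and self-adjoint $y\in M_m$, put $\phi_s(y)=\int_0^1ye^{-\tau sy}\,d\tau$. Thus $\phi_s(y)=(I-e^{-sy})/s$ for $s>0$, and $\phi_0(y)=y$. For $\rho\geq0$ define
\begin{align*}
\Psi_\rho(y)&=(1-\alpha)\int_0^1\tr\phi_{\rho u}(y)\,u^{-\alpha}\,du,\\
H_\rho(x)&=b\int_0^\infty\big(1-e^{-\Psi_\rho(tx^*x)}\big)t^{-1-\beta}\,dt.
\end{align*}
The function $\Psi_\rho(y)$ is jointly smooth in $(\rho,y)$. Since $\Psi_0=\tr$, formula \eqref{power} gives $H_0=m^{-\beta}\one$.

The event $\{a_1\leq R\}$ has probability $\pi_R=e^{-\nu(R,\infty)}>0$. Conditionally on it, the points form a Poisson process with intensity $\nu|_{(0,R]}$. The first equality of \eqref{campbell} for this process, with the substitution $a=Ru$, gives
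\[\Ex\big[\exp\big(-tR^{\alpha-1}Z(x)\big)\ \big|\ a_1\leq R\big]=\exp\big(-\Psi_{R^\alpha}(tx^*x)\big).\]
By \eqref{power}, it follows that $G_R=\pi_RR^{(1-\alpha)\beta}H_{R^\alpha}$. So it suffices to prove that $\rho\mapsto H_\rho$ is a continuous map from $[0,\infty)$ into $\cE$.

Fix $\rho_0>0$. Let $0\leq\rho\leq\rho_0$ and $\frac12\leq|x|\leq2$. The constants below do not depend on $\rho$, $x$ or $t$. At a point $y\geq0$, Duhamel's formula shows that the $l$-th derivative of $y\mapsto e^{-sy}$ has norm at most $s^l$. So the derivatives of $\Psi_\rho$ of orders $1,\dots,k$ are uniformly bounded on the positive cone. Also $0\leq\Psi_\rho(y)\leq\tr y$ there. By the chain rule, every partial derivative in $x$ of order between $1$ and $k$ satisfies
\begin{equation}\label{derivatives}
\big|\partial^\gamma e^{-\Psi_\rho(tx^*x)}\big|\leq C(t+t^k)\,e^{-\Psi_\rho(tx^*x)},
\end{equation}
while $0\leq1-e^{-\Psi_\rho(tx^*x)}\leq C\min(t,1)$.

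Next we bound $\Psi_\rho$ from below. The matrix $x^*x$ has an eigenvalue $\lambda\geq1/(4m)$. For scalars, $\phi_s(\lambda)$ decreases in $s$ and increases in $\lambda$. If $t\geq1$ and $0<u\leq1/t$, then
\[\phi_{\rho u}(t\lambda)=t\,\phi_{\rho ut}(\lambda)\geq t\,\phi_{\rho_0}\big(1/(4m)\big).\]
Since $(1-\alpha)\int_0^{1/t}u^{-\alpha}\,du=t^{\alpha-1}$, we get $\Psi_\rho(tx^*x)\geq c't^\alpha$ for $t\geq1$, with $c'>0$.

Combining this with \eqref{derivatives}, the integrand defining $H_\rho$ and all its $x$-derivatives of order at most $k$ are bounded by $C\min(t,1)t^{-1-\beta}$. This bound is integrable, because $0<\beta<1$. By dominated convergence, $H_\rho$ is of class $C^k$, and its derivatives of order at most $k$ are jointly continuous in $(\rho,x)$. This proves the required continuity.
\end{proof}

We can now construct the embeddings.

\begin{thm}\label{existence}
Let $0<p<q<2$ and $m<\infty$. Then $S_q^m$ embeds isometrically into $S_p$.
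\end{thm}

\begin{proof}
By Lemma \ref{smooth} we can choose $R>0$ such that $G_R=c_R(\one+h)$ with $\|h\|_\cE\leq\delta/2$. Put $\varepsilon=c_R/2$ and $f_0=\varepsilon(\one+2h)$. Then $G_R=\varepsilon\one+f_0$, and $f_0\in\cK$ by Lemma \ref{interior}. For $j\geq1$ put $f_j=G_{(j+1)R}-G_{jR}$. By Lemmas \ref{pieces} and \ref{smooth}, $f_j\in\cK$. By \eqref{moment} and monotone convergence,
\[\kappa\|x\|_q^p=\varepsilon|x|^p+\sum_{j\geq0}f_j(x),\qquad x\in M_m.\]
Proposition \ref{exact} provides a linear map $T:M_m\to S_p$ with $\|Tx\|_p^p=\kappa\|x\|_q^p$. Then $\kappa^{-1/p}T$ is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The condition is sufficient by Theorem \ref{existence}. Conversely, an embedding produces a $q$-pair in $S_p^n\subseteq S_p$. Theorems \ref{inftyexp} and \ref{obstruction}(i) give $p<q<2$. Theorem \ref{finiteexp} then gives $n=\infty$. Theorem \ref{obstruction}(ii) gives $m<\infty$, since $S_q$ contains $\ell_q$ isometrically.

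(ii) The space $S_2^m$ is a Hilbert space of dimension $m^2$. If $n=\infty$, it embeds as a row. If $n$ is finite, then $m$ must be finite, and Theorem \ref{hilbert} applies.
\end{proof}

\begin{rmrk}
The proof shows that Theorem \ref{main} also holds for $\ell_q^m$ in place of $S_q^m$, with $m$ in place of $m^2$. More generally, let $\mathcal M$ be a von Neumann algebra of dimension at least $2$ with a normal semifinite faithful trace, and let $q\notin\{2,p\}$. Then $L_q(\mathcal M)$ embeds isometrically into $S_p$ if and only if $p<q<2$ and $\mathcal M$ is finite-dimensional. Indeed, orthogonal projections of finite trace show that $L_q(\mathcal M)$ contains $\ell_q^2$ isometrically, and that for $q<\infty$ it contains $\ell_q$ when $\mathcal M$ is infinite-dimensional. If $\mathcal M$ is finite-dimensional, then $L_q(\mathcal M)$ is isometric to a block diagonal subspace of some $S_q^m$.
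\end{rmrk}

\end{document}
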